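\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\wrap}{wrap}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newtheorem{THE}{Theorem}[section]
\newtheorem{LE}[THE]{Lemma}
\newtheorem{PR}[THE]{Proposition}
\newtheorem{COR}[THE]{Corollary}
\newtheorem{CON}[THE]{Conjecture}
\theoremstyle{definition}
\newtheorem{eg}[THE]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Twisting and Annular Khovanov Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study how annular Khovanov homology changes when $m$ strands of a link are twisted. In each annular grading, the lowest quantum grading agrees with a concave piecewise linear function of the number of twists, except possibly at the corners of that function. Consequently the top annular grading takes its largest value on all but at most $\lfloor m/2\rfloor$ members of any twist family. We also show that the exceptional fillings by Conway tangles, if there are any, are the split tangles of a single slope. As an application we prove the categorified wrapping number conjecture for families of links whose wrapping number is not seen by annular instanton homology. The conjecture in general remains open.
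\end{abstract}
\maketitle

\section{Introduction}

Asaeda, Przytycki and Sikora \cite{APS} extended Khovanov homology \cite{Kh1} to links in $I$-bundles over surfaces. For a link $L$ in the thickened annulus $V$, their invariant has an annular grading in addition to the homological and quantum gradings. We write $\AKh(L,k)$ for the summand in annular grading $k$, and $\deg(L)$ for the largest $k$ with $\AKh(L,k)\neq0$. The \emph{wrapping number} $\wrap(L)$ is the least number of points in which a meridional disk meets $L$. One always has $\deg(L)\le\wrap(L)$. Grigsby proposed the following in 2010 (see \cite{Ma}).

\begin{CON}\label{conj}
Every link $L\subset V$ satisfies $\deg(L)=\wrap(L)$.
\end{CON}

The known general lower bounds for $\deg(L)$ come from Floer homology. Roberts \cite{Rob} and Grigsby and Wehrli \cite{GW} related $\AKh$ to the Heegaard Floer homology of branched double covers. Xie \cite{Xie} constructed a spectral sequence from $\AKh$ to annular instanton homology. Xie and Zhang \cite{XZ} showed that the top grading of the latter is
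\[
x(L)=\min\{\,2g(\Sigma)+|\Sigma\cap L|\,\},
\]
where $\Sigma$ runs over connected orientable surfaces bounded by a meridian of $V$. Hence $\deg(L)\ge x(L)$ over $\mathbb C$. This bound can be far from sharp: Martin \cite{Ma} gave links with $x(L)\le2$ and arbitrarily large wrapping number, and verified the conjecture for them using diagrams. Daniels and Zhang \cite{DZ} verified it for alternating links and several other families. Hoste and Przytycki \cite{HP} had conjectured the corresponding statement for the Euler characteristic, and Ren \cite{Ren2} recently disproved it.

The results of this paper fall short of settling Conjecture \ref{conj}. They show instead that, within a family of links, the loss of the top annular grading is an isolated event. The model is Gabai's theorem that, under suitable hypotheses, at most one Dehn filling lowers the Thurston norm \cite{Ga}; see also \cite{ST,Se,BT}.

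Let $L\subset V$ be an oriented link. A \emph{twisting disk} is an embedded disk $\Delta$ in the interior of $V$ which is transverse to $L$ and whose boundary misses $L$. Let $m$ and $\ell$ be the geometric and algebraic intersection numbers of $\Delta$ with $L$. Let $L_n$ be obtained from $L$ by $n$ right-handed full twists along $\Delta$, for $n\in\Z$.

\begin{THE}\label{exceptional}
Fix a coefficient field and an integer $k$. Either $\AKh(L_n,k)=0$ for all $n$, or this holds for at most $\lfloor m/2\rfloor$ values of $n$. In particular, $\deg(L_n)$ takes its largest value for all but at most $\lfloor m/2\rfloor$ values of $n$.
\end{THE}

This follows from a more precise statement. Let $q_{\min}(n)$ be the lowest quantum grading in which $\AKh(L_n,k)$ is non-zero, with $q_{\min}(n)=\infty$ if the group vanishes.

\begin{THE}\label{law}
There are $e_j\in\Z\cup\{\infty\}$, indexed by the integers $0\le j\le m$ with $j\equiv m \pmod 2$, such that for all $n\in\Z$
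\begin{equation}\label{lawformula}
q_{\min}(n)\ \ge\ \min_j\Big\{e_j+\frac{3\ell^2-j(j+2)}{2}\,n\Big\}.
\end{equation}
Equality holds unless the minimum is finite and is attained by more than one $j$.
\end{THE}

Taking $L$ and $\Delta$ inside a ball gives the same statement for ordinary Khovanov homology. The behaviour of twist complexes as $n\to\infty$ was studied by Rozansky \cite{Roz} and Willis \cite{Wi}; Theorem \ref{law} concerns every $n$. Its analogue for the Jones polynomial is immediate from the eigenvalues of the full twist, but gives no information when the Euler characteristic vanishes.

For two strands we can treat all tangles at once. Let $B$ be a ball in the interior of $V$, and let $E$ be a tangle in the exterior of $B$ with four endpoints on $\partial B$. Filling $B$ with a Conway tangle $T$, which may have closed components, gives a link $E(T)$. A \emph{slope} is an isotopy class of simple closed curves in the four-punctured sphere $\partial B\setminus E$ with two punctures on each side. We call $T$ \emph{$r$-split} if the slope $r$ bounds a disk in $B\setminus T$, and \emph{non-split} if no slope does.

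\begin{THE}\label{conway}
Use $\Z/2$ coefficients and fix $E$ and $k$. One of the following holds.
\begin{enumerate}
\item $\AKh(E(T),k)=0$ for every $T$.
\item $\AKh(E(T),k)\ne0$ for every $T$.
\item There is a slope $r$ such that $\AKh(E(T),k)=0$ if and only if $T$ is $r$-split.
\end{enumerate}
\end{THE}

The proof rests on the multicurve invariants of Kotelskiy, Watson and Zibrowius. Both theorems spread Conjecture \ref{conj} from one link to many others.

\begin{COR}\label{spread}
Suppose $\deg(L)=\wrap(L)=w$, and let $D$ be a meridional disk meeting $L$ in $w$ points.
\begin{enumerate}
\item Let $\Delta_1,\dots,\Delta_s$ be disjoint twisting disks whose boundaries miss $D$, with $|\Delta_i\cap L|=m_i$. Twist $n_i$ times along $\Delta_i$, where $(n_1,\dots,n_s)$ is chosen uniformly from $\{1,\dots,N\}^s$. With probability at least $1-\frac1N\sum_i\lfloor m_i/2\rfloor$, the resulting link $L'$ has $\deg(L')=\wrap(L')=w$.
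\item Use $\Z/2$ coefficients. If $L=E(T_0)$ for a ball $B$ disjoint from $D$, then $\deg(E(T))=\wrap(E(T))=w$ for every non-split $T$.
\end{enumerate}
\end{COR}

The twisting circles and the ball may be placed in an arbitrarily complicated way, and the diagrams are unrestricted. Starting from Martin's links, we obtain families with $x\le2$ and arbitrarily large wrapping number for which the conjecture holds (Example \ref{whitehead}). Together with the instanton spectral sequence, Theorem \ref{exceptional} also has a purely topological consequence.

\begin{COR}\label{topological}
In any twist family, $\wrap(L_n)\ge x(L)$ for all but at most $\lfloor m/2\rfloor$ values of $n$.
\end{COR}

Section \ref{prelim} reviews annular Khovanov homology and the complexes of tangles. Section \ref{fulltwist} constructs maps from the full twist to shifts of the identity tangle, one for each eigenvalue. Theorems \ref{law} and \ref{exceptional} are proved in Section \ref{families}, and Theorem \ref{conway} in Section \ref{conwaysec}. Section \ref{applications} contains the applications to the wrapping number.

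Coefficients lie in a field $\F$, which is $\Z/2$ wherever Theorem \ref{conway} is involved. Non-vanishing over a field implies non-vanishing over $\Z$, so all the cases of Conjecture \ref{conj} proved here also hold over $\Z$.

\section{Annular Khovanov Homology and Tangles}\label{prelim}

Let $L\subset V=A\times I$ have a diagram in the annulus $A$. A generator of the Khovanov complex is a resolution with each circle labeled $1$ or $x$. Its annular grading is the number of essential circles labeled $1$ minus the number labeled $x$. The Khovanov differential does not increase this grading. The part which preserves it is a differential with homology $\AKh(L)$ \cite{APS,Rob}. This differential also preserves the quantum grading.

We use Bar-Natan's category of crossingless tangles and dotted cobordisms for the algebra $\F[x]/(x^2)$ \cite{BN}. A saddle has degree $-1$ and a dot has degree $-2$. Closed circles can be removed by delooping. Between crossingless tangles without closed components, all morphisms have degree at most $0$, and those of degree $0$ are multiples of the identity.

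An oriented tangle diagram $T$ gives a bounded complex $[T]$ whose homotopy type is an isotopy invariant. We write $t$ and $q$ for the homological and quantum shifts. If a change of orientation increases the number of negative crossings by $\nu$, then $[T]$ is multiplied by $t^{-\nu}q^{-3\nu}$. The product $XY$ means $X$ stacked on top of $Y$. Let $\mathcal K_m$ be the homotopy category of bounded complexes with $m$ endpoints at the top and $m$ at the bottom, and let $1_m$ be the identity tangle.

We need the standard duality for morphism spaces \cite{Kh2}. For crossingless $Y$ and $Z$, the space $\Hom(Y,Z)$ is the Khovanov homology of the union of $Z$ with the reflection $\bar Y$, up to a shift. The counit gives a perfect pairing of $\Hom(Y,Z)$ with $\Hom(Z,Y)$ which is compatible with composition. Hence, for a tangle diagram $T$,
\begin{equation}\label{duality}
H_*\Hom([T],Z)\ \cong\ \Kh(T\cup\bar Z)^*
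\end{equation}
up to a shift. Composition with a cobordism $Z\to Z'$ is dual to the map induced by the reversed cobordism $T\cup\bar Z'\to T\cup\bar Z$.

Now fix an annular diagram with a disk removed, and fix $k$. Filling the disk with a crossingless tangle and taking annular grading $k$ gives a finite-dimensional complex. The maps which dotted cobordisms induce on Khovanov complexes do not increase the annular grading. Their grading-preserving parts therefore make this construction a functor on Bar-Natan's category. We extend it to bounded complexes $X$ by taking total complexes, and denote the homology by $\Phi(X)$.

The space $\Phi(X)$ depends only on the homotopy type of $X$. A mapping cone gives a long exact sequence which preserves the quantum grading. Up to a shift, $\Phi([T])$ is the annular grading $k$ part of the homology of the link obtained by filling in $T$.

\section{The Full Twist}\label{fulltwist}

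Extending the field does not change any graded dimension, so in Sections \ref{fulltwist} and \ref{families} we assume that $\F$ is infinite.

Let $\tau_m\in\mathcal K_m$ be the complex of the right-handed full twist with all strands oriented upward. It is invertible. For $0\le j\le m$ with $j\equiv m\pmod2$, put
\[
b=\frac{m-j}2,\qquad p=\frac{m+j}2,\qquad
c_j=6pb+j(j-1)=\frac{3m^2-j(j+2)}2,
\]
and let $\lambda_j=t^{2pb}q^{c_j}$. Note that $c_j$ is strictly decreasing in $j$.

Let $\mathcal I_j\subset\mathcal K_m$ consist of the complexes homotopy equivalent to one whose terms all have at most $j$ through strands. It is closed under shifts and cones. We have $\mathcal I_m=\mathcal K_m$, and for $j<0$ the objects of $\mathcal I_j$ are contractible.

\begin{PR}\label{eigenmap}
There is a morphism $\alpha_j:\tau_m\to\lambda_j1_m$ such that $\Cone(\alpha_j)X\in\mathcal I_{j-2}$ for every $X\in\mathcal I_j$.
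\end{PR}

These are Temperley--Lieb versions of the eigenmaps of Elias and Hogancamp \cite{EH}; see also \cite{CH}. We construct them over any field from a theorem of Ren.

Recall that the deformation $x^2=x$ of the Khovanov complex is filtered by the quantum grading, and that an orientation determines a canonical class $[\mathfrak s]$ in its homology. The invariant $s$ of the oriented link is one more than the filtration degree of $[\mathfrak s]$ \cite{Ra,BW,MTV}.

\begin{THE}[{\cite[Theorem 1.1]{Ren1}}]\label{ren}
Orient the torus link $T(m,m)$ with $p$ components in one direction and $b\le p$ in the other. Over any field, its $s$-invariant is $(p-b-1)^2-2b$.
\end{THE}

A \emph{cup diagram} is a crossingless tangle $u$ with $j$ endpoints at the bottom and $m$ at the top, consisting of $j$ through strands and $b$ cups. Let
\[
\pi_j:\tau_j\to q^{j(j-1)}1_j
\]
be the projection onto the oriented resolution. Its cone is equivalent to a complex made of the other resolutions, all of which have at most $j-2$ through strands. For $j\le1$, $\pi_j$ is the identity.

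\begin{LE}\label{slide}
For every cup diagram $u$ we have $\tau_mu\simeq t^{2pb}q^{6pb}\,u\tau_j$. The space of degree-preserving morphisms $\tau_mu\to\lambda_ju$ in the homotopy category is one-dimensional. Under this equivalence it is spanned by $u\pi_j$.
\end{LE}

\begin{proof}
Orient the through strands of $u$ upward and the cups arbitrarily. The full twist above $u$ then has $2pb$ negative crossings, and it can be slid through $u$ to become a full twist on $j$ strands. This gives the equivalence.

It remains to compute the morphisms $u\tau_j\to q^{j(j-1)}u$. The term of $u\tau_j$ in homological degree $0$ is $q^{j(j-1)}u$, so the chain maps are the multiples of $u\pi_j$. The terms in homological degree $1$ have no closed components and have quantum shift $j(j-1)+1$. A homotopy would be a cobordism of degree $+1$ from these terms to $u$, and there is none.
\end{proof}

\begin{LE}\label{restrict}
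For every cup diagram $u$, there is a degree-preserving morphism $\alpha:\tau_m\to\lambda_j1_m$ whose product $\alpha u:\tau_mu\to\lambda_ju$ is not null-homotopic.
\end{LE}

\begin{proof}
Bending $u$ identifies $\Hom(\tau_mu,u)$ with $\Hom(\tau_m,u\bar u)$ up to a shift. Under this identification $\alpha u$ becomes $\eta\circ\alpha$, where $\eta:1_m\to u\bar u$ consists of $b$ saddles. The closure of $\tau_mu\bar u$ is the split union $T(j,j)\sqcup U_b$, where $U_b$ is the $b$-component unlink. By \eqref{duality}, the map $\alpha\mapsto\alpha u$ is therefore dual to the map
\[
\sigma:\Kh(T(j,j)\sqcup U_b)\longrightarrow\Kh(T(m,m))
\]
induced by an isotopy followed by $b$ saddles.

Use the positive diagram of $T(j,j)\sqcup U_b$. The line in Lemma \ref{slide} is dual to the part of its homology in homological degree $0$ and lowest quantum degree. This part is spanned by the cycle $\psi$ obtained by labeling every circle of the oriented resolution with $x$. So we must show that $\sigma[\psi]\ne0$.

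Orient the cobordism so that $T(m,m)$ has $p$ components in one direction and $b$ in the other. The cycle $\psi$ has quantum degree $j(j-1)-j-b$. Hence $\sigma(\psi)$ has degree
\[
j(j-1)-j-2b=(j-1)^2-2b-1,
\]
which equals $s(T(m,m))-1$ by Theorem \ref{ren}.

In the deformed complex, the canonical generator of $T(j,j)\sqcup U_b$ is $\pm\psi$ plus terms of higher degree. The cobordism is a union of annuli and pairs of pants, each of which meets the incoming end. It therefore sends the canonical class to a non-zero multiple of the canonical class $[\mathfrak s]$ of $T(m,m)$ \cite{Ra,MTV}. The leading term of the deformed cobordism map is $\sigma$. So this multiple of $[\mathfrak s]$ is represented by $\sigma(\psi)$ plus terms of higher degree.

Suppose $\sigma(\psi)$ were the Khovanov differential of a homogeneous chain $y$. Subtracting the deformed differential of $y$ would give a representative supported in degrees greater than $s(T(m,m))-1$. This contradicts the definition of $s$.
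\end{proof}

\begin{proof}[Proof of Proposition \ref{eigenmap}]
There are finitely many cup diagrams and $\F$ is infinite. By Lemma \ref{restrict} we can choose one $\alpha_j$ with $\alpha_ju\ne0$ for all of them. By Lemma \ref{slide}, $\Cone(\alpha_j)u$ is then equivalent to a shift of $u\Cone(\pi_j)$.

An object of $\mathcal I_j$ is an iterated cone of shifts of crossingless tangles $Y$ with at most $j$ through strands, so it suffices to treat such $Y$. If $Y$ has at most $j-2$ through strands, so does every term of $\Cone(\alpha_j)Y$. If $Y$ has exactly $j$, then $Y=u\bar v$ for cup diagrams $u$ and $v$. In that case $\Cone(\alpha_j)Y$ is equivalent to a shift of $u\Cone(\pi_j)\bar v$, which lies in $\mathcal I_{j-2}$.
\end{proof}

\section{Twist Families}\label{families}

After an isotopy, $L$ has a diagram in which a neighborhood of $\Delta$ is a box containing $m$ parallel strands. Let $\Phi$ be the functor of Section \ref{prelim} for the complement of this box, and write $\tau=\tau_m$. For $X\in\mathcal K_m$, let $v(X)\in\Z\cup\{\infty\}$ be the lowest quantum grading of $\Phi(X)$. For any morphism $X\to Y$ with cone $Z$, the long exact sequence shows that
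\begin{equation}\label{twice}
\text{the minimum of $v(X)$, $v(Y)$, $v(Z)$ is attained at least twice.}
\end{equation}

\begin{PR}\label{tame}
Let $X\in\mathcal I_j$, where $j\le m$ and $j\equiv m\pmod 2$. There are $e_i\in\Z\cup\{\infty\}$, indexed by $0\le i\le j$ with $i\equiv j\pmod2$, such that
\[
v(\tau^nX)\ \ge\ \min_i\,\{e_i+c_in\}\qquad\text{for all }n\in\Z.
\]
Equality holds unless the minimum is finite and is attained more than once.
\end{PR}

\begin{proof}
We use induction on $j$. If $j<0$, then $X$ is contractible and both sides are $\infty$. Otherwise $X'=\Cone(\alpha_j)X$ lies in $\mathcal I_{j-2}$. Let $e_i'$, for $i<j$, be the numbers which the induction gives for $X'$. Set
\begin{align*}
f(n)&=v(\tau^nX)-c_jn,\\
g(n)&=v(\tau^nX')-c_j(n+1),\\
G(n)&=\min_{i<j}\,\{e_i'-c_j+(c_i-c_j)n\}.
\end{align*}
Then $g(n)\ge G(n)$, with equality when the minimum defining $G(n)$ is attained only once. Since $c_i>c_j$ for $i<j$, the function $G$ is either strictly increasing or identically $\infty$. The cone of $\tau^{n+1}X\to\lambda_j\tau^nX$ is $\tau^nX'$, so \eqref{twice} says that
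\begin{equation}\label{recurrence}
\text{the minimum of $f(n)$, $f(n+1)$, $g(n)$ is attained at least twice.}
\end{equation}

Suppose $f(n)<G(n)$ for some $n$. By \eqref{recurrence}, $f(n+1)=f(n)<G(n+1)$. Repeating this, $f$ is constant from $n$ onward. Let $e$ be this constant if such an $n$ exists, and let $e=\infty$ otherwise. In both cases
\begin{equation}\label{lower}
f(n)\ge\min\{e,G(n)\}\qquad\text{for all }n.
\end{equation}
We now check equality in the required cases.

Suppose $e<G(n)$. Then $e<g(n')$ for all $n'\ge n$, and $f(n')=e$ for large $n'$. Downward induction using \eqref{recurrence} gives $f(n)=e$.

Suppose $G(n)<e$ and the minimum defining $G(n)$ is attained only once. By \eqref{lower},
\[
g(n)=G(n)<\min\{e,G(n+1)\}\le f(n+1).
\]
So \eqref{recurrence} gives $f(n)=G(n)$.

Finally, if $e=G(n)=\infty$, then $f(n)=\infty$ by \eqref{lower}. The proposition follows with $e_j=e$ and $e_i=e_i'-c_j$ for $i<j$.
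\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
With the orientation inherited from $L$, the full twist has $(m^2-\ell^2)/2$ negative crossings. Up to a constant independent of $n$, we therefore have
\[
q_{\min}(n)=v(\tau^n)-\tfrac32(m^2-\ell^2)\,n.
\]
Apply Proposition \ref{tame} to $X=1_m$, and observe that
\[
c_j-\tfrac32(m^2-\ell^2)=\tfrac12\big(3\ell^2-j(j+2)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptional}]
If every $e_j$ is $\infty$, all the groups vanish. Otherwise the right side of \eqref{lawformula} is the minimum of at most $\lfloor m/2\rfloor+1$ affine functions with distinct slopes. It has at most $\lfloor m/2\rfloor$ corners, and $q_{\min}(n)$ is finite away from them.

For the last assertion, note that $\deg(L_n)$ is bounded above by the number of points in which $L$ meets any meridional disk disjoint from $\Delta$. Take $k=\max_n\deg(L_n)$.
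\end{proof}

\begin{eg}
For $L_n=T(2,2n+1)$ in a ball and $k=0$, the right side of \eqref{lawformula} is $\min\{2n-1,\,6n+3\}$. At the corner $n=-1$ it equals $-3$, while $L_{-1}$ is the unknot and $q_{\min}(-1)=-1$. So the inequality can be strict at a corner.

The whole group can also vanish there. Twisting the clasp of the Whitehead pattern gives a family with $m=2$ in which one member lies in a ball and the others have $\deg=2$.
\end{eg}

\section{Conway Tangles}\label{conwaysec}

In this section $\F=\Z/2$. Choose a diagram of $E$ in which $B$ appears as a disk with four endpoints, and let $Q_0$ and $Q_\infty$ be the two crossingless tangles. The diagram can be chosen so that $Q_0$ is $r$-split for any prescribed slope $r$; we then call this slope $0$.

We regard $[T]$ as a complex in Bar-Natan's undotted cobordism category. This category maps to the dotted one, so $\Phi$ is defined on it. A complex is \emph{reduced} if its terms are shifts of $Q_0$ and $Q_\infty$ and its differential consists of cobordisms of negative degree. Every $[T]$ is homotopy equivalent to a reduced complex \cite{KWZ1}.

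\begin{LE}\label{radical}
Let $X$ be a reduced complex and let $Q\in\{Q_0,Q_\infty\}$. Suppose $\Phi$ vanishes on every term of $X$ which is not a shift of $Q$. Then $\Phi(X)\neq0$ if and only if $\Phi(Q)\ne0$ and some term of $X$ is a shift of $Q$.
\end{LE}

\begin{proof}
Filter the complex computing $\Phi(X)$ by the quantum shifts of the terms of $X$. The differential of $X$ strictly raises this shift. The first page of the spectral sequence is therefore a sum of shifted copies of $\Phi(Q)$, one for each occurrence of $Q$. This proves one direction.

Conversely, let $a$ be the top quantum grading of $\Phi(Q)$, and let $a'$ be the largest shift with which $Q$ occurs. In quantum grading $a+a'$, the first page is non-zero and lies in the single filtration level $a'$. All later differentials preserve the quantum grading and change the level, so this part survives.
\end{proof}

Mark one endpoint of $T$. Let $H$ be the endomorphism of $[T]$ which adds a handle to the component through the marked endpoint. We use the following results of Kotelskiy, Watson and Zibrowius.

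\begin{THE}[\cite{KWZ1,KWZ2,KWZ3}]\label{kwz}
Let $T$ be a Conway tangle with a marked endpoint.
\begin{enumerate}
\item The cone of $H$ is homotopy equivalent to a direct sum of non-zero reduced complexes $C(\gamma)$. They are indexed by the components $\gamma$ of an immersed multicurve in $\partial B\setminus T$, which does not depend on the diagram.
\item Each component has a slope and a length, and is either rational or special. Special components have even length. If $\gamma$ is rational of slope $0$, every term of $C(\gamma)$ is a shift of $Q_0$.
\item Suppose $r$ is not the slope of any component. The reduced Khovanov homology of the rational closure of $T$ of slope $r$ has dimension $\sum_\gamma\operatorname{length}(\gamma)\,d(\gamma,r)$, where $d$ is the distance between slopes.
\item $T$ is $0$-split if and only if its reduced complex has no term $Q_\infty$.
\end{enumerate}
\end{THE}

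\begin{proof}[Proof of Theorem \ref{conway}]
Assume that (1) and (2) both fail, and choose $T$ with $\Phi([T])=0$.

We first remove the closed components of $T$. Let $C$ be their union and let $T'=T\setminus C$. Martin's annular version \cite{Ma} of the Batson--Seed spectral sequence \cite{BS} preserves the annular grading. With weight $1$ on $C$ and weight $0$ on the other components, it runs from $\AKh(E(T))$ to $\AKh(E(T'))\otimes\AKh(C)$. Since $C$ lies in a ball, $\AKh(C)=\Kh(C)$ is non-zero and lies in annular grading $0$. Hence $\Phi([T'])=0$.

Infinitely many rational closures of $T'$ are knots, and the reduced Khovanov homology of a knot has odd dimension. By parts (2) and (3) of Theorem \ref{kwz}, the multicurve of $T'$ has a rational component $\gamma$. Choose the diagram so that $\gamma$ has slope $0$.

Since $\Phi([T'])=0$, the functor $\Phi$ vanishes on the cone of $H$, and hence on its summand $C(\gamma)$. Lemma \ref{radical} now gives $\Phi(Q_0)=0$. We must have $\Phi(Q_\infty)\ne0$, since otherwise (1) would hold.

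Apply Lemma \ref{radical} with $Q=Q_\infty$ to the reduced complex of an arbitrary tangle. It shows that $\Phi$ vanishes on this complex exactly when there is no term $Q_\infty$. By part (4) of Theorem \ref{kwz}, this happens exactly when the tangle is $0$-split.
\end{proof}

\section{Applications to the Wrapping Number}\label{applications}

\begin{proof}[Proof of Corollary \ref{spread}]
Twisting along $\Delta_i$ is Dehn surgery on $\partial\Delta_i$. The disk $D$ survives these surgeries as a meridional disk, so every link $L'$ in the family has $\deg(L')\le\wrap(L')\le w$.

Perform the twists one disk at a time. If the homology in annular grading $w$ is non-zero before the $i$-th step, then Theorem \ref{exceptional} shows that it remains non-zero for all but at most $\lfloor m_i/2\rfloor$ choices of $n_i$. This proves (1).

For (2), the disk $D$ again gives $\wrap(E(T))\le w$. Since $\AKh(E(T_0),w)\ne0$, Theorem \ref{conway} gives $\AKh(E(T),w)\ne0$ for every non-split $T$.
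\end{proof}

\begin{eg}\label{whitehead}
Let $L$ be one of the cabled links in \cite{Ma} for which the Kauffman bracket detects the wrapping number. Then Conjecture \ref{conj} holds for $L$ over every field. The wrapping number can be arbitrarily large, and $L$ is disjoint from a genus one surface $\Sigma$ bounded by a meridian.

In Corollary \ref{spread}, choose the twisting circles or the ball to miss $\Sigma$ as well as $D$. Every resulting link is still disjoint from a genus one surface, so its annular instanton homology is supported in gradings $|k|\le2$ \cite{XZ}. Nevertheless the conjecture holds for almost all of the twisted links, and for all of the non-split fillings.
\end{eg}

\begin{proof}[Proof of Corollary \ref{topological}]
Over $\mathbb C$ we have $\deg(L)\ge x(L)$ by \cite{Xie,XZ}. Theorem \ref{exceptional} gives $\wrap(L_n)\ge\deg(L_n)\ge\deg(L)$ for all but at most $\lfloor m/2\rfloor$ values of $n$.
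\end{proof}

Theorem \ref{conway} has a topological counterpart. Let $\wrap(E)$ be the least number of points in which a meridional disk disjoint from $B$ meets $E$. Clearly $\wrap(E(T))\le\wrap(E)$ for every $T$.

\begin{PR}\label{geometric}
If $T$ is non-split, then $\wrap(E(T))=\wrap(E)$.
\end{PR}

\begin{proof}
Put $L=E(T)$. We first choose a sphere $S$ which bounds a ball containing $B$.

Suppose some slope bounds a disk $\Omega$ in $V\setminus L$ outside $B$. Since $V$ is irreducible, the union of $\Omega$ with one half of $\partial B$ bounds a ball containing $B$. Enlarge this ball slightly and let $S$ be its boundary; then $|S\cap L|=2$. If there is no such disk, let $S=\partial B$. In this case $S\setminus L$ is incompressible on both sides, so its fundamental group injects into that of $V\setminus L$.

Let $D$ be a meridional disk realizing $\wrap(L)$ and transverse to $S$. The curves of $D\cap S$ which are outermost in $D$ bound disjoint disks $D_i\subset D$. Each of these curves also bounds a disk $S_i\subset S$ containing at most half of the points of $S\cap L$. When both sides contain exactly half, we take the side containing a fixed point of $S\cap L$. Any two of the $S_i$ are then nested or disjoint.

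We claim that $|S_i\cap L|\le|D_i\cap L|$. The two numbers have the same parity, because $H_2(V;\Z/2)=0$. This proves the claim when $|S_i\cap L|\le1$. If $|S_i\cap L|=2$, then $S=\partial B$ and $\partial S_i$ is not null-homotopic in $V\setminus L$. So $D_i$ meets $L$, and it does so at least twice.

Replace each $D_i$ by $S_i$, pushed into a thin inner collar of $S$, with larger disks pushed deeper. The result is an embedded meridional disk which meets $L$ in at most $\wrap(L)$ points. After an isotopy preserving $L$, it misses $B$.
\end{proof}

\begin{COR}
Use $\Z/2$ coefficients. If Conjecture \ref{conj} holds for $E(T)$ for one non-split tangle $T$, then it holds for all non-split tangles, and for all split tangles except possibly those of one slope. All of these links have wrapping number $\wrap(E)$.
\end{COR}

\begin{proof}
By Proposition \ref{geometric}, $\AKh(E(T),k)\ne0$ for $k=\wrap(E)$. Apply Theorem \ref{conway} with this $k$, together with the inequalities $\deg\le\wrap\le\wrap(E)$.
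\end{proof}

Let $\Gamma\subset A$ be a four-valent graph. Its \emph{width} is the least number of edges crossed by a generic path between the two boundary circles of $A$.

\begin{COR}
Let $L$ be obtained by inserting a non-split Conway tangle at every vertex of $\Gamma$. Over $\Z/2$, both $\deg(L)$ and $\wrap(L)$ equal the width of $\Gamma$.
\end{COR}

\begin{proof}
Let $w$ be the width. Clearly $\wrap(L)\le w$.

Label each complementary region of $\Gamma$ by the least number of edges crossed on a path to it from the inner boundary. The regions have a checkerboard coloring, so adjacent labels differ by exactly one. Say that an edge has type $i$ if it separates the labels $i$ and $i+1$. Around a vertex the labels read $(i,i+1,i,i+1)$ or $(i-1,i,i+1,i)$. In both cases there is a smoothing which joins only edges of the same type.

For $0\le i<w$, the edges of type $i$ separate the two boundary circles, so after smoothing they contain an essential circle. The smoothed diagram thus has $w$ essential circles, and its homology in annular grading $w$ is non-zero. Now replace the smoothings by the given tangles, one at a time. By Theorem \ref{conway} this group stays non-zero.
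\end{proof}

\begin{rmk}
If Conjecture \ref{conj} is true, then the wrapping number obeys the bounds of Theorems \ref{exceptional} and \ref{conway}. In particular, a tangle $E$ with two distinct rational fillings of wrapping number less than $\wrap(E)$ would give a counterexample over $\Z/2$, namely $E(T)$ for any non-split $T$. We do not know whether such a tangle exists.
\end{rmk}

\begin{thebibliography}{KWZ3}
\bibitem[APS]{APS} M. Asaeda, J. Przytycki and A. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. 4 (2004).
\bibitem[BT]{BT} K. Baker and S. Taylor, \emph{Dehn filling and the Thurston norm}, J. Differential Geom. 112 (2019).
\bibitem[BN]{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005).
\bibitem[BS]{BS} J. Batson and C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015).
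\bibitem[BW]{BW} A. Beliakova and S. Wehrli, \emph{Categorification of the colored Jones polynomial and Rasmussen invariant of links}, Canad. J. Math. 60 (2008).
\bibitem[CH]{CH} B. Cooper and M. Hogancamp, \emph{An exceptional collection for Khovanov homology}, Algebr. Geom. Topol. 15 (2015).
\bibitem[DZ]{DZ} B. Daniels and M. Zhang, \emph{On the categorified wrapping number conjecture}, arXiv:2501.02623.
\bibitem[EH]{EH} B. Elias and M. Hogancamp, \emph{Categorical diagonalization of the full twist}, arXiv:1801.00191.
\bibitem[Ga]{Ga} D. Gabai, \emph{Foliations and the topology of $3$-manifolds II}, J. Differential Geom. 26 (1987).
\bibitem[GW]{GW} J. E. Grigsby and S. Wehrli, \emph{Khovanov homology, sutured Floer homology and annular links}, Algebr. Geom. Topol. 10 (2010).
\bibitem[HP]{HP} J. Hoste and J. Przytycki, \emph{The $(2,\infty)$-skein module of Whitehead manifolds}, J. Knot Theory Ramifications 4 (1995).
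\bibitem[Kh1]{Kh1} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000).
\bibitem[Kh2]{Kh2} M. Khovanov, \emph{A functor-valued invariant of tangles}, Algebr. Geom. Topol. 2 (2002).
\bibitem[KWZ1]{KWZ1} A. Kotelskiy, L. Watson and C. Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.
\bibitem[KWZ2]{KWZ2} A. Kotelskiy, L. Watson and C. Zibrowius, \emph{Thin links and Conway spheres}, Compos. Math. 160 (2024).
\bibitem[KWZ3]{KWZ3} A. Kotelskiy, T. Lidman, A. Moore, L. Watson and C. Zibrowius, \emph{Cosmetic operations and Khovanov multicurves}, Math. Ann. 389 (2024).
\bibitem[MTV]{MTV} M. Mackaay, P. Turner and P. Vaz, \emph{A remark on Rasmussen's invariant of knots}, J. Knot Theory Ramifications 16 (2007).
\bibitem[Ma]{Ma} G. Martin, \emph{Annular Khovanov homology and meridional disks}, arXiv:2103.01269.
\bibitem[Ra]{Ra} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. 182 (2010).
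\bibitem[Ren1]{Ren1} Q. Ren, \emph{Lee filtration structure of torus links}, arXiv:2305.16089.
\bibitem[Ren2]{Ren2} Q. Ren, \emph{A counterexample to the wrapping number conjecture}, arXiv:2609.11084.
\bibitem[Rob]{Rob} L. Roberts, \emph{On knot Floer homology in double branched covers}, Geom. Topol. 17 (2013).
\bibitem[Roz]{Roz} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. 225 (2014).
\bibitem[ST]{ST} M. Scharlemann and A. Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. 64 (1989).
\bibitem[Se]{Se} Z. Sela, \emph{Dehn fillings that reduce Thurston norm}, Israel J. Math. 69 (1990).
\bibitem[Wi]{Wi} M. Willis, \emph{Khovanov homology for links in $\#^r(S^2\times S^1)$}, Michigan Math. J. 70 (2021).
\bibitem[Xie]{Xie} Y. Xie, \emph{Instantons and annular Khovanov homology}, Adv. Math. 388 (2021).
\bibitem[XZ]{XZ} Y. Xie and B. Zhang, \emph{Instanton Floer homology for sutured manifolds with tangles}, arXiv:1907.00547.
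\end{thebibliography}
\end{document}
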